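\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\w}{\wedge}
\newcommand{\dr}{\partial}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\CP}{\C P}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\parindent=0pt

{\large\bf The existence of completely integrable systems

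on non-compact symplectic manifolds}
\bigskip

{\bf Abstract.}

A connected non-compact symplectic manifold carries a completely integrable
system without singular points if and only if its symplectic tangent bundle is
trivial. Every such manifold of dimension at most eight, and every Stein
manifold with an arbitrary symplectic form, carries a completely integrable
system whose singular points are all non-degenerate and elliptic, whatever its
tangent bundle is.
\medskip

PACS numbers: 45.20.Jj, 02.30.Ik

}

\section{Introduction}

A completely integrable system on a $2n$-dimensional symplectic manifold
$(Z,\Om)$ is a collection $F=(F_1,\ldots,F_n)$ of smooth functions in involution
whose differentials are independent on an open dense set. The Liouville--Arnold
theorem describes it near a compact regular invariant manifold. Fiorani,
Giachetta and Sardanashvily \cite{fgs} carried this description over to
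non-compact invariant manifolds, provided that the Hamiltonian vector fields are
complete and nearby invariant manifolds are diffeomorphic (see \cite{fs} for a
global version). These theorems begin with a given system. They do not say which
symplectic manifolds possess one.

If nothing is required of the singular set, all of them do. Brailov's
construction fills a dense subset of $Z$ with disjoint Darboux balls and uses
functions which are flat on their boundaries (see \cite{bj}). The problem is
therefore to find systems with controlled singularities, and Bolsinov \cite{bol}
singles out non-degenerate singularities as one of its main cases. The known
constructions depend on special geometry. For instance, toric manifolds come
from polytopes \cite{del}, and closed almost toric four-manifolds form a short
list \cite{ls}. Toric degenerations reach many projective varieties, but the
resulting integrals are in general smooth only on a dense open set \cite{hk}.

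The present work shows that the situation is quite different when non-compact
invariant manifolds and incomplete flows are admitted. Let us say that $F$ has
{\it elliptic singularities} if each point of $Z$ lies in a Darboux chart
$(\zeta_a;u_b;v_b)\in\C^r\times\R^{n-r}\times\R^{n-r}$, $0\leq r\leq n$, where
\begin{equation}\label{ell}
\Om=\sum_a\om(\zeta_a)+\sum_b du_b\w dv_b,\qquad
F=G\big(\tfrac12|\zeta_1|^2,\ldots,\tfrac12|\zeta_r|^2,u\big).
\end{equation}
Here $\om(\zeta)=d\re\zeta\w d\im\zeta$, and $G$ is a local diffeomorphism of
$\R^n$. This is the normal form at a non-degenerate singular point of elliptic
type \cite{eli}, i.e., the local form of a toric moment map. The bundle $TZ$ is
always regarded as a symplectic or, equivalently, a complex vector bundle. For a
connected non-compact $Z$, we prove the following.

\begin{itemize}
\item There is a completely integrable system without any singular point if and
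only if $TZ$ is trivial (see Theorem \ref{regular}).

\item There is a completely integrable system with elliptic singularities if $Z$
has the homotopy type of a complex of dimension at most $n$, or if
$\dim Z\leq 8$, or if $TZ$ is stably a sum of line bundles (see Theorem
\ref{main}).
\end{itemize}

No condition is imposed on the cohomology class of $\Om$ or on its behaviour at
infinity, and the topology of $Z$ need not be finite. The second statement
covers all Stein and Weinstein manifolds. It also covers any closed symplectic
manifold of dimension at most eight after a single point is removed.

The proof belongs to the theory of the $h$-principle \cite{em,gro}. It rests on
the flexibility of symplectic immersions between open manifolds of the same
dimension, which is known. We refer to \cite[\S 20.2]{cem} and to Datta and
Islam \cite{di}, who compress an open symplectic manifold into a neighbourhood
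of its core; an equivariant version has recently been given by Kim and Wan
\cite{kw}. This is the closest earlier work. If $\Om$ is exact and $TZ$ is
trivial, it provides a symplectic immersion into $\R^{2n}$, and so settles this
case of Theorem \ref{regular}. In general there is no standard target, and the
equations $\{F_\lambda,F_\mu\}=0$ are neither an open condition nor, for $n>3$,
an underdetermined or determined system. We build a target from a cell complex
with marked ``walls'', which play the roles of a moment polytope and its facets
(see Lemma \ref{base} and Proposition \ref{constr}). What remains is a question
in $K$-theory. For Stein manifolds, it is answered by Segal's theorem on the
stable homotopy of $\CP^\infty$ \cite{seg1}.

The limits of these results should be stated. The integrals are smooth, and we
make no claim of analyticity. We do not know whether every connected non-compact
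symplectic manifold of dimension ten or more has a system with elliptic
singularities. Completeness of the flows, assumed in \cite{fgs}, cannot be added
to Theorem \ref{regular}. Indeed, on a disc of finite area, a complete flow of a
function without critical points would have a recurrent, hence closed,
trajectory, and the latter would surround a critical point.

\section{Open symplectic manifolds}

From now on, $Z$ is {\it open}, i.e., connected, non-compact and without
boundary. It has the homotopy type of a simplicial complex of dimension at most
$2n-1$. We use four classical facts.

\begin{itemize}
\item[(H1)] {\it Holonomic approximation} \cite[3.1.1, 4.3.1]{em}. Let $C$ be a
manifold. Given a neighbourhood of a continuous section of $J^1(Z,C)\to Z$,
there are an open set $N\subset Z$, a smooth map $N\to C$ whose 1-jet lies in
this neighbourhood, and an isotopy of embeddings $j_t:Z\to Z$ with
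$j_0={\rm Id}$ and $j_1(Z)\subset N$.

\item[(H2)] {\it Covering homotopy} \cite{hae2,phi}. Let $V\subset Z$ be a
compact domain with smooth boundary such that $Z\setminus V$ has no relatively
compact component. Then every regular homotopy of the inclusion $V\to Z$ extends
to a regular homotopy of the identity of $Z$.

\item[(H3)] {\it The Gromov--Phillips theorem} \cite{gro,hae1}. Let $O$ be a
manifold without compact components and $P$ a foliated manifold. Every bundle
epimorphism of $TO$ to the normal bundle of the foliation is homotopic, through
epimorphisms, to the one induced by a map $O\to P$ transversal to the leaves.

\item[(H4)] {\it The Smale--Hirsch theorem} \cite{em}. Let $B\subset\R^n$ be a
standard closed ball of dimension $d<n$. An immersion into $\R^n$ of a
neighbourhood of $\dr B$, whose differential $\dr B\to GL(n,\R)$ is
null-homotopic, agrees near $\dr B$ with an immersion of a neighbourhood of $B$.
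\end{itemize}

The next statement is a form of the known flexibility mentioned in the
Introduction. We include a proof in order to have it for manifolds of arbitrary
topological type.

\begin{prop}\label{hp}
Let $\varpi$ be a closed two-form on a manifold $C$. Let $\Lambda:TZ\to TC$ be a
continuous linear bundle morphism over a map $f:Z\to C$ such that
$\Lambda^*\varpi=\Om$ and $f^*[\varpi]=[\Om]$. Then there is a smooth map
$g:Z\to C$ with $g^*\varpi=\Om$.
\end{prop}

\begin{proof}
(A) Given $a,\ve>0$, put $\dl=\ve/10$. There is an area-preserving immersion
$\iota:(-a,a)\times\R\to\R^2$ which is the identity for $y\leq\dl$ and sends
$\{y\geq0\}$ into $(-a,a)\times[0,\ve)$. To construct it, take a unit speed
curve $\Gamma(t)$ which equals $(0,t)$ for $t\leq2\dl$, then stays in
$[-a/2,a/2]\times[2\dl,\ve/2]$, and eventually runs round a circle. Let $\eta$
be its unit normal, equal to $(1,0)$ for $t\leq2\dl$, and let $\eta'=k\Gamma'$.
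Take a function $0<m(t)\leq1$ which is 1 for $t\leq\dl$ and a small constant for
$t\geq2\dl$. The map
\[
(x,t)\mapsto\Gamma(t)+m(t)x\eta(t)
\]
has the Jacobian $m(1+mkx)$, which is bounded below by a positive number. It
becomes the desired $\iota$ in the coordinates $x$ and $y=\int_0^tm(1+mkx)dt$.

(B) For compact sets $A\subset A'$ in a symplectic manifold, let us write
$A'\succ A$ if the following holds. For every neighbourhood $O$ of $A$, the
inclusion of some neighbourhood of $A'$ is smoothly homotopic, through
symplectic immersions fixed on $A$, to a map into $O$. This relation is
transitive.

Let $Q=(-a,a)\times(-h,h)\times Q_0$ be a Darboux box with coordinates $(x,y,z)$
and the form $dx\w dy+\Om_0(z)$. Suppose that $A\cap Q=\{y\leq0\}$ and that $A'$
is the union of $A$ and a compact subset of $Q$. Then $A'\succ A$. Indeed, this
compact subset lies in a relatively compact box
$Q'=(-a',a')\times(-h',h')\times Q_0'$. Take $\iota$ for $a'$ and a small
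$\ve<h-h'$, and put
\[
\Phi_\theta(x,y,z)=\big(\iota(x,y-\theta)+(0,\theta),\,z\big),\qquad
0\leq\theta\leq h'.
\]
On $Q'$, the map $\Phi_{h'}$ is the identity, while $\Phi_0(Q')\subset O$. All
$\Phi_\theta$ are the identity for $y\leq\dl$. Hence they extend as the identity
to a neighbourhood of $A$ in $O$ which misses $\overline{Q'}\cap\{y\geq\dl\}$.

(C) Let $H$ be a function without critical values in $[-1,3]$ such that the sets
$V_b=\{H\leq b\}$, $b\leq3$, are compact. We claim that $V_2\succ V_0$. By
transitivity and compactness, it suffices to prove $V_{b'}\succ V_b$ for all
$b\leq b'$ close to a given $c\in[0,2]$. Cover the level $H=c$ with finitely
many Darboux boxes where $y=H-c$. Take functions $e_i\geq0$, compactly supported
in these boxes, whose sum is at most 1 and equals 1 near this level. Put
\[
H_i=H-b-(b'-b)(e_1+\cdots+e_i),\qquad A_i=\{H_i\leq0\}.
\]
The sets $A_i$ increase from $V_b$ to $V_{b'}$, and
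$A_i\setminus A_{i-1}\subset\supp e_i$. On the $i$th box, $H_{i-1}$ is
$C^\infty$-close to $y$. Take $H_{i-1}$ as a new coordinate $y$, take the time
along its Hamiltonian flow from the hypersurface $x=0$ as a new $x$, and extend
$z$ from this hypersurface invariantly under the flow. These are Darboux
coordinates close to the old ones, and they give a box containing $\supp e_i$.
Part (B) yields $A_i\succ A_{i-1}$, which proves the claim.

(D) By a path we mean a smooth family $\si_t$, $0\leq t\leq1$, of symplectic
forms on $Z$ together with a smooth family of one-forms $\gamma_t$ such that
$\dot\si_t=d\gamma_t$. It is at rest on a set if all $\gamma_t$ vanish there.
Let us show that, for any path, there is an immersion $\Psi:Z\to Z$ with
$\Psi^*\si_1=\si_0$.

Let the path be at rest on $U\subset V$, where $V$ is as in (H2). Write $V=V_0$
as in part (C), using a collar. Define $X_t$ by $X_t\rfloor\si_t=-\gamma_t$, and
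divide $[0,1]$ into intervals so short that the flow of $X_t$ over each of them
carries $V_1$ into $V_2$. Start from the inclusion of $V_1$ and compose it
alternately with two homotopies. The first is the flow over the next interval.
The second is the homotopy of part (C) for the current form $\si_t$, which
returns $V_2$ into $V_1$. After a reparametrization stationary near the
junctions, we obtain a regular homotopy $\psi_s:V_1\to Z$, fixed on $U$, and a
function $t(s)$ running from 0 to 1. Extend $\psi_s$ to $Z$ by (H2). The forms
$\si'_s=\psi_s^*\si_{t(s)}$ make up a path with
\[
\gamma'_s=\dot t(s)\,\psi_s^*\gamma_{t(s)}
+\si_{t(s)}(\dr_s\psi_s,d\psi_s\,\cdot\,).
\]
On $V_1$, this one-form is zero during the steps of the first kind. During those
of the second kind, it is the pull-back of a closed form on $V_2$ which vanishes
on $V_0$. Integration along the collar shows that $\gamma'_s=dk_s$ on $V_1$,
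with $k_s$ smooth in $s$. We cut $k_s$ off outside a neighbourhood of $V$ and
subtract its differential from $\gamma'_s$. The path $\si'_s$ from $\si_0$ to
$\psi_1^*\si_1$ is then at rest on $V$.

Now exhaust $Z$ by domains $U_j\subset{\rm int}\,U_{j+1}$ as in (H2), with
$U_0=\emptyset$. Apply the above step successively to the pairs
$(U_{j-1},U_j)$, and denote its final immersions by $\psi^j$. Since $\psi^j$ is
fixed on $U_{j-1}$, the compositions $\psi^1\circ\cdots\circ\psi^j$ stabilize on
compact sets. Their limit is the required $\Psi$.

(E) Apply (H1) to the section $(f,\Lambda)$. We get a map $g_0:N\to C$,
homotopic to $f|_N$, such that all the forms $\Om_t=(1-t)\Om+tg_0^*\varpi$ on $N$
are symplectic. They are cohomologous. The family $j_t^*\Om$ followed by
$j_1^*\Om_t$ gives a path from $\Om$ to $(g_0\circ j_1)^*\varpi$. With $\Psi$
from part (D), put $g=g_0\circ j_1\circ\Psi$.
\end{proof}

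\section{Systems of walls}

Let $X$ be a manifold or a locally finite cell complex of finite dimension. A
{\it system of walls} on $X$ consists of a local homeomorphism $p:\cT\to X$,
with $\cT$ metrizable, and a closed subset $D\subset\cT$ such that $p|_D$ is
proper and has fibres of bounded cardinality. One may always shrink $\cT$ to a
neighbourhood of $D$. By properness, each point of $X$ has a neighbourhood over
which $D$ lies in finitely many disjoint sections of $p$. A {\it labelling} is a
Hermitian line bundle $L\to\cT$ with a continuous section $s$ whose zero set is
$D$. All these data can be pulled back by continuous maps. The basic example is
a proper immersion $D\to X$ of codimension two with an oriented normal bundle.
In this case, $\cT$ is an immersed tubular neighbourhood, $L$ is induced by the
normal bundle, and $s$ is tautological.

A labelled system determines a stable class $\xi$ of complex vector bundles on
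$X$. Choose a continuous map $\nu:\cT\to\C^M$, with support proper over $X$,
such that the vectors $\nu(\tau)$, $\tau\in D\cap p^{-1}(x)$, are independent
for every $x$. It exists for large $M$ by general position. Put
\begin{equation}\label{E}
E_x=\big\{(\nu(\tau),-s(\tau)):\ \tau\in p^{-1}(x)\big\}^\perp\subset
\C^M\oplus\bigoplus_{\tau\in p^{-1}(x)}L_\tau,
\end{equation}
where the Hermitian complement is taken. The listed vectors are independent. A
point $\tau$ with $\nu(\tau)=0$ may be omitted, because then $s(\tau)\neq0$.
Hence $E$ is a vector bundle of rank $M$. Its stable class $\xi$ does not depend
on $\nu$, as the homotopy $((1-t)\nu,t\nu')$ shows. Nor does it change when $s$
is rescaled off $D$ by a positive factor. If $\cT$ is a disjoint union of copies
of $X$ with line bundles $L_1,\ldots,L_l$, then $\xi$ is the class of
$L_1\oplus\cdots\oplus L_l$.

A function on an open subset of $X\times\R^n$ is called {\it basic} if it is
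locally a smooth function of $y\in\R^n$ alone. Basic functions form a sheaf. In
particular, a continuous family of their germs along a closed subset is
represented by a basic function near this subset.

Let $\vf:X\to\R^n$ be continuous, and let $\ell(\tau,y)=\ell_\tau(y)$ be a basic
function near the graph of $\vf\circ p$ in $\cT\times\R^n$. Put
$\rho(\tau)=\ell_\tau(\vf(p\tau))$. We say that $(\vf,\ell)$ {\it realizes} the
walls if, after shrinking $\cT$:

(R1) $\rho\geq0$, and $\rho^{-1}(0)=D$;

(R2) the gradients $\nabla\ell_\tau(\vf(x))$, $\tau\in p^{-1}(x)$, are
independent for every $x$.

\noindent
It is enough to check (R2) for $\tau\in D$. Indeed, it then holds on the local
sections which contain $D$, and the rest of $\cT$ can be discarded over the
members of a sufficiently fine locally finite closed cover of $X$.

We shall twice need to solve equations $\ell_\tau(Y)=a_\tau$ whose number varies
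with $x$. Let $\kappa:\cT\to[0,1]$ be a continuous function with support proper
over $X$. Given $x$, $y$ and numbers $a_\tau$, consider the system
\begin{equation}\label{Y}
Y=y+\sum_{\tau\in p^{-1}(x)}\kappa_\tau t_\tau\nabla\ell_\tau(y),\qquad
\kappa_\tau\big(\ell_\tau(Y)-a_\tau\big)+(1-\kappa_\tau)t_\tau=0
\end{equation}
for the unknowns $t_\tau$. Points with $\kappa_\tau=0$ may be omitted from it.
Suppose that $a_\tau=\ell_\tau(y)$ and the gradients are independent. Then $t=0$
is a solution. The Jacobi matrix there is $\kappa\Gamma\kappa+1-\kappa$, where
$\Gamma$ is the Gram matrix of the gradients, and it is positive definite. Thus,
for nearby $(x,y,a)$, there is a unique small solution. The resulting
$Y(x,y,a)$ is continuous, is smooth if $X$ and $\kappa$ are smooth, and obeys
$\ell_\tau(Y)=a_\tau$ wherever $\kappa_\tau=1$.

Let $\cP_r$ be the set of pairs $(y,\ell)$, where $\ell$ is the germ at $y$ of a
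submersion $\R^n\to\R^r$ with $\ell(y)=0$. We give it the sheaf topology, in
which a neighbourhood of $(y,\ell)$ consists of the germs of one representative
of $\ell$ at its nearby zeros. The proof of the following lemma adapts
Haefliger's argument for the connectivity of classifying spaces of foliations
\cite{hae1}.

\begin{lem}\label{fill}
If $B$ is a closed ball of dimension $d\leq n-r$, every continuous map
$\dr B\to\cP_r$ extends to $B$.
\end{lem}

\begin{proof}
The cases $d=0$ and $r=0$ are obvious. Otherwise, put $m=n-r$ and
$S=\dr B\subset\R^d\subset\R^m$. The given map is represented by a continuous
map $\vf:S\to\R^n$ and a basic $\R^r$-valued function $\ell$ near its graph.
Near this graph, the zero set $P\subset S\times\R^n$ of $\ell$ is a manifold. It
has a tautological continuous map to $\cP_r$. It also has the foliation
$y={\rm const}$, whose normal bundle is $\ker d_y\ell$ and has rank $m$.

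The space of linear surjections $\R^n\to\R^r$ is $(m-1)$-connected, so that
$d_y\ell$ extends from $S$ to $B$. Hence there is a continuous family of
isomorphisms $A_x:\R^m\times\R^r\to\R^n$, $x\in B$, such that
$d_y\ell\circ A_x$ is the projection onto $\R^r$ for $x\in S$. Let $O$ be a
tubular neighbourhood of $S$ in $\R^m$. Apply (H3) to $A|_{\R^m}$, regarded as a
morphism over the map $O\to S\to P$. We obtain a map
$u\mapsto(x(u),y(u))$ of $O$ to $P$, transversal to the leaves. By the implicit
function theorem, there is an immersion $G$ of a neighbourhood of
$O\times\{0\}\subset\R^m\times\R^r$ into $\R^n$ with
\[
G(u,0)=y(u),\qquad \ell(x(u),G(u,t))=t.
\]
The homotopy in (H3) and the convexity of the set of right inverses of
$d_y\ell$ show that $dG|_S$ is homotopic to $A|_S$. It is therefore
null-homotopic. By (H4), $G$ extends from a neighbourhood of $S$ to an immersion
of a neighbourhood of $B$ in $\R^n$. Assign to $u\in B$ the point $G(u,0)$ and
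the last $r$ components of the local inverse of $G$ at $(u,0)$. This is a
continuous map $B\to\cP_r$. Its restriction to $S$ is induced by $(x(u),y(u))$,
and so it is homotopic to the given map.
\end{proof}

A locally finite cell complex $\Pi$ with a system of walls is called
{\it admissible} if $D$ is a covering over each open cell $e$, and its degree
$r(e)\geq0$ satisfies
\begin{equation}\label{adm}
\dim e+r(e)\leq n.
\end{equation}
A simple $n$-dimensional polytope with its facets is an example. In general,
$\Pi$ may branch, and its walls may meet themselves and be permuted along loops.

\begin{lem}\label{base}
The walls of an admissible complex have a realization $(\vf,\ell)$ such that
each fibre of $\vf$ meets each cell in an at most countable set.
\end{lem}

\begin{proof}
We construct $\vf$ and the germs of $\ell$ along $D$ by induction on skeleta.
Let $e$ be a cell of dimension $d$, and $r=r(e)$. Pull everything back to the
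closed ball $B$ by its characteristic map, keeping the notation. A realization
is given over $\dr B$. Over the interior of $B$, the set $D$ consists of $r$
disjoint sections and is open in $\cT$.

(A) Extend $\vf$ continuously to a map $\vf^0$ of $B$. Extend $\ell$ to a basic
function near the graph of $\vf^0\circ p$ over a small compact neighbourhood
$\cT'$ of $D|_{\dr B}$ in $\cT$. Take a continuous function $a\geq0$ on $\cT'$
which equals $\rho$ over $\dr B$ and has the zero set $D\cap\cT'$. It is obtained
by extending these prescribed values from a closed set to a non-negative
function and adding the distance to that set. Let $\kappa$ be supported in the
interior of $\cT'$ and equal 1 near $D|_{\dr B}$. Formula (\ref{Y}) with
$y=\vf^0(x)$ defines an extension $\vf=Y$ to a collar of $\dr B$. If the collar
is thin, all points of $D$ over it lie where $\kappa=1$. Then (R1) holds because
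$\rho=a$ near these points, and (R2) holds by continuity.

(B) On a sphere parallel to $\dr B$ in the collar, $\vf$ and the germs of $\ell$
on the $r$ sections define a map to $\cP_r$. By (\ref{adm}) and Lemma
\ref{fill}, it extends to the enclosed ball. Since $D$ is open in $\cT$ over this
ball, we obtain a realization over $B$.

(C) Locally in the interior of $B$, the map $\vf$ takes values in a fixed
submanifold of dimension $n-r\geq d$, namely, the common zero set of the $r$
functions $\ell_\tau$. Cover the interior with a locally finite family of small
open balls. On each of them in turn, replace $\vf$ by a fine approximation
which, in a chart of this submanifold, is piecewise linear and injective on
simplices. The resulting map has countable fibres in the interior. We take the
approximations so fine that $\vf$ remains continuous at $\dr B$, its graph stays
in the domain of $\ell$, and $\rho$ remains positive off $D$ in a compact
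neighbourhood of $D|_{\dr B}$. This is possible because the part of this
neighbourhood off $D$ is proper over the interior of $B$.

The data on the balls agree with those on the preceding skeleton. By local
finiteness, they descend to a realization on the next one.
\end{proof}

\section{Completely integrable systems}

We now turn an admissible complex into an integrable system. Two familiar
devices enter. Local primitives are glued by a partition of unity which comes
from the base, as in Thurston's construction of symplectic forms \cite{thu}.
Circles are collapsed over the walls by equations $\ell=|z|^2/2$, as in
Delzant's construction \cite{del}.

\begin{prop}\label{constr}
Let $\mu:Z\to\Pi$ be a continuous map to an admissible complex with walls
$(\cT,D)$, and let $(L,s)$ be a labelling of the induced system
$(\hat\cT,\hat D)$ on $Z$. Let us assume that: (i) each point of $\Pi$ has a
neighbourhood on whose preimage $\Om$ is exact, (ii) each point of $\cT$ has a
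neighbourhood over whose preimage $L$ is trivial, (iii) $\xi$ is the stable class
of $TZ$. Then $(Z,\Om)$ carries a completely integrable system with elliptic
singularities. If $D$ is empty, this system has no singular points.
\end{prop}

\begin{proof}
Take $(\vf,\ell)$ from Lemma \ref{base}, and shrink $\cT$ so that (R1) and (R2)
hold. In particular, the fibres of $p$ have at most $n$ points. Fix a closed
neighbourhood $\cT_1$ of $D$ which is proper over $\Pi$, and let $\hat\cT_1$ be
its preimage. Functions on $\Pi$ and $\cT$ are pulled back without a change of
notation. The space $\hat\cT$ is a manifold, locally diffeomorphic to $Z$, and we
give $L$ a smooth Hermitian structure. The pull-back of a basic function is
smooth, although $\mu$ is only continuous. Rescale $s$ so that $|s|^2/2=\rho$.

(A) We first construct a basic partition of unity. For $x\in\Pi$, take a small
relatively compact metric ball $W$ around $x$ whose boundary misses
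$\vf^{-1}(\vf(x))$. This excludes only countably many radii. Take a smooth
function $k\geq0$ on $\R^n$, positive at $\vf(x)$, whose support misses
$\vf(\dr W)$. The function equal to $k(y)$ over $W$ and to 0 elsewhere is basic
near the graph of $\vf$. Choose a locally finite family of such balls $W_\al$
for which the sum of these functions is positive on the graph, and divide by the
sum. We obtain basic functions $\chi_\al\geq0$ such that $\sum\chi_\al=1$ and
$\chi_\al$ vanishes outside $W_\al\times\R^n$.

By (i) and (ii), the balls can be taken so small that $\Om=d\lambda_\al$ near
$\mu^{-1}(\overline W_\al)$, and $L$ has a smooth unitary trivialization near the
part of $\hat\cT_1$ over $\overline W_\al$. We denote by $z^\al\in\C$ the
coordinate of $z\in L$ in this trivialization. Choose $c_\al>0$ such that
$\rho>c_\al$ on the compact set $\dr\cT_1\cap p^{-1}(\overline W_\al)$. Let
$\beta_\al:\R\to[0,1]$ be a smooth function which equals 1 near 0 and vanishes on
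$[c_\al,\infty)$.

(B) Next, we define a manifold $C$ and a form $\varpi$ for Proposition \ref{hp}.
Let $\kappa:\hat\cT\to[0,1]$ be a smooth function, equal to 1 on $\hat\cT_1$,
with support proper over $Z$. By general position, there is a smooth family of
linear maps $\pi_\tau:\C^M\to L_\tau$, $\tau\in\hat\cT$, such that
$\bigoplus_{\tau\in p^{-1}(x)}\pi_\tau$ is surjective for every $x\in Z$. A
partition of unity on $Z$ gives a continuous map $w_0:Z\to\C^M$ with
$\pi_\tau w_0(p\tau)=s(\tau)$ on $\supp\kappa$. Let $C$ be a small open
neighbourhood of the section
\[
f(x)=(x,\vf(x),0,w_0(x))
\]
in the manifold $Z\times\R^n\times\R^n\times\C^M$, coordinated by $(x,y,q,w)$.
Put $z_\tau=\pi_\tau w$. Formula (\ref{Y}) with $a_\tau=|z_\tau|^2/2$ defines a
smooth map $Y:C\to\R^n$ such that $Y\circ f=\vf$ and
\begin{equation}\label{con}
\ell_\tau(Y)=\tfrac12|z_\tau|^2,\qquad \tau\in\hat\cT_1\cap p^{-1}(x).
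\end{equation}
From now on, $\chi_\al$ and $\ell_\tau$ are evaluated at $Y$. We take $C$ so
small that they are defined, the gradients $\nabla\ell_\tau(Y)$ with
$\tau\in\hat\cT_1\cap p^{-1}(x)$ are independent, and $\ell_\tau>c_\al$ whenever
$\tau$ lies over $\dr\cT_1\cap p^{-1}(\overline W_\al)$. Put
\begin{equation}\label{form}
\varpi=\Om+d\Big(\sum_iY_i\,dq_i-\sum_\al\chi_\al\lambda_\al
+\frac12\sum_\al\sum_{\tau\in\hat\cT_1\cap p^{-1}(x)}
\chi_\al\,\beta_\al(\ell_\tau)\im(\bar z^\al_\tau\,dz^\al_\tau)\Big).
\end{equation}
Each term of the last sum vanishes when $\tau$ is near the boundary of
$\hat\cT_1$. Therefore $\varpi$ is a smooth closed form on $C$, and
$f^*[\varpi]=[\Om]$.

(C) Let us find the local form of $\varpi$ and $Y$. Fix a point of $C$ over $x$,
and let $I$ be the set of those $\tau\in\hat\cT_1\cap p^{-1}(x)$ for which
$z_\tau=0$ at this point. They are interior points of $\hat\cT_1$. We extend all
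$\tau$ to local sections of $p$ and fix an index $\al_0$ with
$\chi_{\al_0}\neq0$. The terms of (\ref{form}) are of three kinds.

First, $\lambda_\al-\lambda_{\al_0}$ is locally exact, and
\[
\Om-d\sum_\al\chi_\al\lambda_\al=-\sum_\al d\chi_\al\w(\lambda_\al-\lambda_{\al_0}).
\]
Second, for an interior point $\tau\notin I$, equation (\ref{con}) gives
$\frac12\im(\bar z_\tau^\al dz_\tau^\al)=\ell_\tau\,d\arg z_\tau^\al$. Third, for
$\tau\in I$, we have $\beta_\al(\ell_\tau)=1$ nearby. Writing
$z_\tau^\al=e^{i\theta_{\al\tau}}z_\tau^{\al_0}$, we obtain
\[
\frac12\sum_\al\chi_\al\im(\bar z_\tau^\al dz_\tau^\al)
=\frac12\im(\bar z_\tau^{\al_0}dz_\tau^{\al_0})
+\sum_\al\chi_\al\ell_\tau\,d\theta_{\al\tau}.
\]
Since $\chi_\al$ and $\ell_\tau$ are basic, it follows that locally
\[
\varpi=\sum_{\tau\in I}\om(z_\tau^{\al_0})+\sum_jd\big(k_j(Y)\big)\w dh_j,
\]
with finitely many smooth functions $k_j$ on a domain in $\R^n$ and $h_j$ on $C$.
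Complete $\ell_\tau$, $\tau\in I$, to local coordinates $(\ell_\tau,u_b)$ on
$\R^n$, and put
\[
\vartheta_\tau=\sum_jh_j\frac{\dr k_j}{\dr\ell_\tau},\qquad
v_b=\sum_jh_j\frac{\dr k_j}{\dr u_b},\qquad
\zeta_\tau=e^{i\vartheta_\tau}z_\tau^{\al_0}.
\]
Then $\sum dk_j\w dh_j=\sum d\ell_\tau\w d\vartheta_\tau+\sum du_b\w dv_b$. By
(\ref{con}), we also have
$\om(\zeta_\tau)=\om(z_\tau^{\al_0})+d\ell_\tau\w d\vartheta_\tau$. Consequently,
\begin{equation}\label{loc}
\varpi=\sum_{\tau\in I}\om(\zeta_\tau)+\sum_bdu_b\w dv_b,\qquad
Y=G\big(\tfrac12|\zeta_\tau|^2,u_b\big),
\end{equation}
where $G$ is the inverse of the chart $(\ell_\tau,u_b)$.

(D) It remains to find the morphism $\Lambda$. Let $V_x$ be the tangent space at
$f(x)$ to the fibre of $C\to Z$. Put
$b_\tau=\sum_\al\chi_\al\beta_\al(\ell_\tau)$ on $\hat\cT_1$ and $b_\tau=0$
elsewhere. Along $f$, we have $b_\tau=1$ for $\tau\in\hat D$. On a fibre of
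$C\to Z$, the forms $\Om$ and $\lambda_\al$ vanish, and the coordinates
$z_\tau^\al$ differ by constant phases. Hence $\varpi|_{V_x}$ is the pull-back of
the standard symplectic form on $\C^n\oplus\bigoplus L_\tau$ by the linear map
\begin{equation}\label{lin}
(\dl y,\dl q,\dl w)\mapsto\big(\dl Y+i\,\dl q',\ \sqrt{b_\tau}\,\dl z_\tau\big),
\qquad
\dl q'=\dl q+\frac12\sum_\tau\im(\bar s_\tau\dl z_\tau)\nabla b_\tau .
\end{equation}
Put $\nu(\tau)=\sqrt{b_\tau}\,\nabla\ell_\tau$, evaluated at $\vf(x)$, and retain
only the summands $L_\tau$ with $b_\tau>0$.

The image of (\ref{lin}) is the real orthogonal complement of the vectors
$(\nu(\tau),-s(\tau))$. Indeed, it lies in this complement by the linearized
equations (\ref{con}),
\[
\langle\nabla\ell_\tau,\dl Y\rangle=\re(\bar s_\tau\dl z_\tau).
\]
Conversely, let $\dl Y$ and $\dl z_\tau$, $b_\tau>0$, satisfy these equations.
At the remaining points of $\supp\kappa$ over $x$, we have $s_\tau\neq0$, and
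can choose $\dl z_\tau$ to satisfy them too. Take $\dl w$ with
$\pi_\tau\dl w=\dl z_\tau$. Then $\dl y=\dl Y$, $\dl t=0$ solve the linearized
system (\ref{Y}), while $\dl q'$ is arbitrary.

The vectors $(\nu(\tau),-s(\tau))$ are independent and have real Hermitian
products. Their real orthogonal complement is thus the direct sum of the space
$E_x$ (\ref{E}), with $M=n$, and the real span of the vectors
$i(\nu(\tau),-s(\tau))$. The latter span is the kernel of the symplectic form on
this complement. So (\ref{lin}), followed by the orthogonal projection, is a
surjection $V_x\to E_x$ which pulls the symplectic form of $E_x$ back to
$\varpi|_{V_x}$. It is continuous in $x$, since the summands with $b_\tau=0$ can
be restored without changing it.

By (iii), the bundles $E$ and $TZ$ are stably isomorphic. They have complex rank
$n$, and $Z$ has homotopy dimension at most $2n-1$. Hence they are isomorphic as
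complex, and therefore as symplectic, bundles. Composing an isomorphism $TZ\to E$
with a continuous right inverse of $V\to E$, we obtain $\Lambda$ over $f$ with
$\Lambda^*\varpi=\Om$.

(E) Proposition \ref{hp} now gives a map $g:Z\to C$ with $g^*\varpi=\Om$. Put
$F=Y\circ g$. As $\Om$ is non-degenerate, the pull-backs of the $2n$ real
functions $(\zeta_\tau,u_b,v_b)$ in (\ref{loc}) are Darboux coordinates on $Z$.
In these coordinates, $F$ has the form (\ref{ell}). In particular, its components
are in involution, and they are independent where no $\zeta_\tau$ vanishes. If
$D$ is empty, we take $\cT$ to be empty, and there are no coordinates
$\zeta_\tau$.
\end{proof}

\begin{theo}\label{regular}
A connected $2n$-dimensional symplectic manifold $(Z,\Om)$ admits $n$ smooth
functions in involution with everywhere independent differentials if and only if
$Z$ is non-compact and the symplectic bundle $TZ$ is trivial.
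\end{theo}

\begin{proof}
A function on a closed manifold has a critical point. The Hamiltonian vector
fields of functions as in the statement trivialize a Lagrangian subbundle, whose
complexification is $TZ$. Thus the conditions are necessary.

Conversely, let $h:Z\to K$ be a homotopy equivalence to a simplicial complex of
dimension at most $2n-1$. Let $\Delta^k$ be the simplex with vertices
$0,\ldots,k$ and barycentric coordinates $t_j$. Define a simplicial map of the
barycentric subdivision,
\begin{equation}\label{col}
c:K\to\Delta^{n-1},
\end{equation}
by sending the barycentre of each $d$-simplex to the vertex $\lfloor d/2\rfloor$.
The preimage of the open set $\{t_j>0\}$ deformation retracts onto the preimage
of the vertex $j$. The latter is a graph, since it involves simplices of only
two dimensions. Its second cohomology vanishes, so that $\Om$ is exact on
$(c\circ h)^{-1}\{t_j>0\}$. Proposition \ref{constr} applies to $\mu=c\circ h$
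and the complex $\Pi=\Delta^{n-1}$ without walls.
\end{proof}

In dimension four, the condition on $TZ$ is just $c_1(Z)=0$. For instance,
Theorem \ref{regular} applies to a punctured K3 surface with any K\"ahler form.
It also applies to a punctured torus $T^{2n}$ with any constant symplectic form,
however irrational its periods are.

\section{Systems with elliptic singularities}

If $TZ$ is non-trivial, its class must be represented by walls. We give two
constructions.

(A) Let $Z$ have the homotopy type of a complex of dimension at most $n$. Denote
by $MU(1)\simeq\CP^\infty$ the Thom space of the universal line bundle. Let $\cK$
be the space of finite subsets of $\R^\infty$ with labels in $MU(1)$, where a
point is deleted when its label reaches the base point. It is weakly equivalent
to the free infinite loop space $Q(\CP^\infty)$ \cite{seg2}. Segal's theorem
\cite{seg1} states that the infinite loop map $Q(\CP^\infty)\to BU$ which extends
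the inclusion of $\CP^\infty$ has a homotopy right inverse.

The space $\cK$ carries a tautological labelled system of walls (cf.\ \cite{ks}),
to which our definitions apply over each finite subcomplex. A point of $\cT$ is a
configuration together with one of its points. The label of this point is a
vector $s$ in a line $L$. The class $\xi$ defines a map $\cK\to BU$. Both this
map and Segal's one classify the sum of the line bundles on the products
$MU(1)^l$, whose images generate the rational homology of $\cK$. Since
$\pi_*(BU)$ injects into $H_*(BU;\mathbb Q)$, the two maps agree on homotopy
groups. Hence the composition of our map with Segal's right inverse is a weak
equivalence of $BU$. It follows that the stable class of $TZ$ is the class $\xi$
of a labelled system of walls on $Z$, induced from $\cK$. The number of points in
the configurations can be bounded, because $Z$ is finite-dimensional.

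Perturb $s$ in a neighbourhood of $D$ which is proper over $Z$, so that $D\to Z$
becomes a smooth self-transversal immersion of codimension two. This does not
change $\xi$. Triangulate $Z$ compatibly with the sets $Z_r$ of points having at
least $r$ preimages in $D$ \cite{gor}. They have dimension at most $2n-2r$, and
$D$ is a covering over $Z_r\setminus Z_{r+1}$. Let $\Pi$ be the subcomplex of the
barycentric subdivision spanned by the barycentres of simplices of dimension at
least $n$. An open $d$-simplex of $\Pi$ lies in an open simplex of $Z$ of
dimension at least $n+d$. If it lies in $Z_r$, then $d\leq n-2r$. Thus $\Pi$,
with the restricted walls, is admissible.

The complement of the $(n-1)$-skeleton of $Z$ deformation retracts onto $\Pi$.
The identity of $Z$ factors, up to homotopy, through a complex of dimension at
most $n$. By general position, it can be pushed off this skeleton. So it is
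homotopic to a map $\mu:Z\to\Pi\subset Z$. Pull the labelling back by $\mu$. Its
class is $\mu^*\xi=\xi$, which gives condition (iii) of Proposition
\ref{constr}. Conditions (i) and (ii) hold because $[\Om]$ and $L$ are induced
from $\Pi$ and $\cT|_\Pi$, respectively. Therefore this proposition applies.

(B) The second construction needs no restriction on the homotopy dimension of
$Z$. Let $J(X)$ be the James reduced product of a pointed space $X$ \cite{jam}.
Its points are finite words in $X$, where a letter is deleted when it reaches the
base point. Take the base points $[1:0:\cdots]\in\CP^\infty$ and
$0\in\Delta^\infty$. The moment map
\[
m:\CP^\infty\to\Delta^\infty,\qquad t_j=|z_j|^2\Big/\sum_i|z_i|^2,
\]
sends $\CP^k$ onto $\Delta^k$, and only the base point goes to the base point. It
induces a map $J(m):J(\CP^\infty)\to J(\Delta^\infty)$.

Define walls on $J(\Delta^\infty)$ as follows. A point of $\cT$ is a reduced word
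together with a position in it, and this point belongs to $D$ if the letter in
that position lies in the face $t_0=0$. The projection $p$ is a local
homeomorphism, since a letter different from the base point can be followed under
a small change of the word. We label the induced walls on $J(\CP^\infty)$ by the
bundle $\mathcal O(1)$ and its section $z_0$, evaluated at the chosen letter. The
class $\xi$ defines a map
\begin{equation}\label{james}
J(\CP^\infty)\to BU,
\end{equation}
which classifies the sum of the $l$ line bundles on each product
$(\CP^\infty)^l$.

Suppose that the stable classifying map of $TZ$ lifts through (\ref{james}).
Together with the homotopy equivalence $h:Z\to K$ from the proof of Theorem
\ref{regular}, the lift gives a map $Z\to K\times J(\CP^\infty)$. Deform it into
the $(2n-1)$-skeleton. This skeleton is the union of the images of the products
\[
K^{(d)}\times\CP^{k_1}\times\cdots\times\CP^{k_l},\qquad k_j\geq1,\qquad
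d+2(k_1+\cdots+k_l)\leq2n-1,
\]
where $K^{(d)}$ is the $d$-skeleton of $K$. The map $c$ (\ref{col}) sends
$K^{(d)}$ into $\Delta^{\lfloor d/2\rfloor}$. Composing with $c\times J(m)$, we
therefore obtain a map $\mu$ of $Z$ to the finite subcomplex
$\Pi\subset\Delta^{n-1}\times J(\Delta^\infty)$ formed by the images of
\[
\Delta^{k_0}\times\Delta^{k_1}\times\cdots\times\Delta^{k_l},\qquad
k_0+k_1+\cdots+k_l\leq n-1.
\]
Its cells are products of open faces. A factor in $\Delta^{k_j}$, $j\geq1$, which
contributes to $r(e)$ lies in $\{t_0=0\}$ and has dimension at most $k_j-1$.
Hence $\dim e+r(e)\leq n-1$, and $\Pi$ is admissible. Condition (i) of
Proposition \ref{constr} is checked as in Theorem \ref{regular}, because the
first component of our map is homotopic to $h$. Condition (ii) holds because
$z_j$ trivializes $\mathcal O(1)$ over $\{t_j>0\}$. Condition (iii) holds by the
choice of the lift. Again, the proposition applies.

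(C) The lift exists if $TZ$ is stably a sum of $l$ line bundles, since then its
classifying map factors through $(\CP^\infty)^l$. It also exists whenever
$2n\leq8$. Indeed, the integral homology of $J(\CP^\infty)$ is the tensor algebra
on generators $b_1,b_2,\ldots$ of degrees $2,4,\ldots$, and that of $BU$ is the
polynomial algebra on the same generators. The map (\ref{james}) induces the
natural surjection. The first element of its kernel is $b_1b_2-b_2b_1$, of degree
6. Both spaces are simply connected, so that (\ref{james}) is 6-connected by the
Whitehead theorem. Consequently, the inclusion of the 6-skeleton of $BU$ lifts to
$J(\CP^\infty)$. As $BU$ has only even-dimensional cells, a map to $BU$ from a
complex of dimension at most 7 can be deformed into this skeleton.

Stein manifolds of real dimension $2n$ satisfy the assumption of part (A) by the
Andreotti--Frankel theorem \cite{af}, and so do Weinstein manifolds. We arrive at
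our main result.

\begin{theo}\label{main}
Let $(Z,\Om)$ be a connected non-compact symplectic manifold of dimension $2n$.
Let at least one of the following conditions hold: (i) $Z$ has the homotopy type
of a cell complex of dimension at most $n$, e.g., it is diffeomorphic to a Stein
manifold, (ii) $2n\leq8$, (iii) $TZ$ is stably isomorphic to a sum of complex
line bundles. Then there are $n$ smooth functions on $Z$, pairwise in involution,
which have the normal form (\ref{ell}) near every point. In other words,
$(Z,\Om)$ carries a completely integrable system all of whose singular points are
non-degenerate and of elliptic type.
\end{theo}

\end{document}
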